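\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathsf P}
\newcommand{\E}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\prt}{\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dH}{d_{\mathrm H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[LAN property under the Hartman--Wintner condition]
{LAN property for discretely observed L\'evy driven SDE's under the Hartman--Wintner condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the LAN property for the drift parameter of an SDE in $\R^d$ with additive L\'evy noise, sampled with a fixed step. The only condition on the small jumps is of Hartman--Wintner type, so the L\'evy measure may be singular or purely atomic. The large jumps need at most two moments. For a wide class of noises we show that the Hartman--Wintner condition and finite variance are together necessary and sufficient for the LAN property to hold for all steps and all admissible dissipative drifts. In dimension one we also determine exactly when the Fisher information is non-degenerate.
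\end{abstract}
\maketitle

\section{Introduction}

Let $X$ solve the stochastic equation
\be\label{sde}
dX_t=a_\theta(X_t)\,dt+dZ_t,\qquad X_0=x,
\ee
where $Z$ is a L\'evy process in $\R^d$ with $\E e^{i\xi\cdot Z_t}=e^{-t\psi(\xi)}$, and $\theta$ ranges over an open set $\Theta\subset\R^m$. We observe $X_h,\dots,X_{hn}$ with a fixed $h>0$, and ask for which $Z$ this model is \emph{locally asymptotically normal} (LAN) as $n\to\infty$.

The closest earlier result is due to Ivanenko and Kulik \cite[Theorem 2]{IK}, and rests on the Malliavin calculus of \cite{IK2}. They take $d=m=1$ and a dissipative drift. Their L\'evy measure has a moment of order greater than $4$ and, near the origin, a positive $C^2$ density subject to two differential inequalities and a growth condition. Positivity of the asymptotic Fisher information is a separate hypothesis. Later work on the LAN and LAMN properties in the presence of jumps, e.g.\ \cite{CG}, \cite{CGN}, \cite{IKM}, \cite{KNT}, \cite{OU}, concerns high frequency sampling and noises which are locally stable or contain a Brownian part. A fixed step is treated in \cite{Wang} for scalar reflected diffusions. For non-linear equations with jump noise and a fixed step, we know of no result stronger than that of \cite{IK}.

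Here $d$ and $m$ are arbitrary, and all the assumptions on the small jumps are replaced by a lower bound on the number
\be\label{kappa}
\kappa=\liminf_{|\xi|\to\infty}\frac{\re\psi(\xi)}{\log|\xi|}\in[0,\infty].
\ee
The case $\kappa=\infty$ is the condition of Hartman and Wintner \cite{HW}. Knopova and Schilling \cite{KS} showed that it characterizes the L\'evy processes which have, at all times, smooth densities with integrable derivatives. We show that it also characterizes the noises for which the model \eqref{sde} is regular for all steps and all admissible drifts. The moment of order greater than $4$ is lowered to the second moment, which is optimal, and to a logarithmic moment when $\prt_\theta a$ is bounded. For $d=1$ the hypothesis on the Fisher information is replaced by an explicit criterion.

Like the proof in \cite{IK}, ours has two parts: a LAN criterion for Markov models, and its verification for \eqref{sde}. The first part is a variant of a classical argument. The second needs a different method, because the jump sizes cannot be perturbed when the L\'evy measure is singular. (Perturbing the jump times gives smooth densities for such measures \cite{Kulik}, but requires a non-degenerate drift.) We use the fact that in time $\tau$ the noise raises the Sobolev index of a measure by almost $\kappa\tau$, while the drift changes its Sobolev norms by a factor $1+O(\tau)$. This places the transition density and its weighted versions in $H^2$. An inequality of Lions and Villani \cite{LV} for square roots then controls the score, with no lower bound on the density. Time-dependent regularity indices are a known device for transport equations, e.g.\ \cite{Danchin}. The gradual smoothing by jump noise was described in \cite{Kulik}, and bounds for the Fisher information in terms of the Fourier transform appear in \cite{BCG}.

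The results are stated in Section \ref{s2}. The criterion for Markov models is proved in Section \ref{s3}, the regularity of the model \eqref{sde} in Section \ref{s4}, its LAN property in Section \ref{s5}, and the converse statements in Section \ref{s6}.

\section{The main results}\label{s2}

We fix $\theta_0\in\Theta$ and an open ball $U$ centered at $\theta_0$ with $\overline U\subset\Theta$. We write $\br{y}=(1+|y|^2)^{1/2}$ and put $0/0=0$. The letters $C,c$ denote positive constants which may change from line to line.

\subsection{A criterion for Markov models}

Let $X$ be a Markov process in $\R^d$ with transition kernels $P^\theta_t$, and let $\P^\theta_x$, $\E^\theta_x$ refer to its law with $X_0=x$. Let $\P^\theta_{x,n}$ be the law of $(X_h,\dots,X_{hn})$. Denote by $\mathcal L_n(u)$ the density, evaluated at the sample, of the absolutely continuous part of $\P^{\theta_0+u/\sqrt n}_{x,n}$ w.r.t.\ $\P^{\theta_0}_{x,n}$. The model has \emph{the LAN property} at $\theta_0$ with the matrix $\Gamma$ if there are statistics $\Delta_n$ such that, under $\P^{\theta_0}_x$ and whenever $u_n\to u\in\R^m$,
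$$
\log\mathcal L_n(u_n)=u\cdot\Delta_n-\tfrac12\,u\cdot\Gamma u+o_{\P}(1),\qquad \Delta_n\Rightarrow N(0,\Gamma).
$$
We treat the invertibility of $\Gamma$ as a separate question. For $m=1$ and $\Gamma>0$ the above gives the property studied in \cite{IK}, with the rate $(n\Gamma)^{-1/2}$.

We call the model \emph{regular} if $P_h^\theta(z,dy)=p(\theta;z,y)\,dy$ and, for every $z$, the map $\theta\mapsto\sqrt{p(\theta;z,\cdot)}$ is continuously differentiable from $U$ to $L_2(\R^d)$. Its gradient is denoted by $q(\theta;z,\cdot)$. Since $\sqrt p$ is non-negative and has norm one, $q=0$ a.e.\ on $\{p=0\}$ and $\int q\sqrt p\,dy=0$. Thus the score
$$
g(z,y)=2q(\theta_0;z,y)\big/\sqrt{p(\theta_0;z,y)}
$$
has zero mean w.r.t.\ $P_h^{\theta_0}(z,dy)$.

\begin{thm}\label{t1}
Let $\pi$ be a probability measure on $\R^d$ and $\Pi(dz,dy)=\pi(dz)P^{\theta_0}_h(z,dy)$. Assume that:
\begin{itemize}
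\item[1.] The model is regular.
\item[2.] $\sup_{\theta\in U}\|q(\theta;z,\cdot)\|^2_{L_2}\le D(z)$ for a finite $\pi$-integrable function $D$.
\item[3.] For every real-valued $\Pi$-integrable Borel function $f$,
\be\label{lln}
\frac1n\sum_{j=1}^nf(X_{h(j-1)},X_{hj})\to\int f\,d\Pi\qquad \P_x^{\theta_0}\text{-a.s.}
\ee
\end{itemize}
Then the LAN property holds at $\theta_0$ with
\be\label{Gamma}
\Delta_n=\frac1{\sqrt n}\sum_{j=1}^ng(X_{h(j-1)},X_{hj}),\qquad \Gamma=\int gg^\top d\Pi .
\ee
\end{thm}

Statements of this type go back to Le Cam and, for Markov chains, to Roussas \cite{Roussas}. Unlike \cite[Theorem 1]{IK}, this version needs no moments of the score beyond the second, and such moments are unavailable in our setting.

\subsection{Regularity and the LAN property for L\'evy driven SDE's}

From now on $X$ solves \eqref{sde}. Let $\mu$ be the L\'evy measure of $Z$, and let $\Sigma$ be the covariance matrix of its Gaussian part, which may be zero. Put $\ell=\max(2,\lfloor d/2\rfloor+1)$, so that $\ell=2$ for $d\le3$. We use two conditions.

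\medskip
\textbf{HW.} $\kappa h>2+d/2$.

\medskip
\textbf{A.} The derivatives $\nabla_x^ja$, $0\le j\le\ell+1$, and $\nabla_x^j\prt_\theta a$, $0\le j\le \ell$, exist and are continuous on $\overline U\times\R^d$. Those with $j\ge1$ are bounded.

\medskip
Under \textbf{A} the function $G(z)=\max_{\theta\in\overline U}|\prt_\theta a_\theta(z)|$ is Lipschitz.

\begin{thm}\label{t2}
Let \textbf{A} and \textbf{HW} hold, and let
$$
D(z)=1+\E_z^{\theta_0}\int_0^hG(X_t)^2\,dt
$$
be finite for some $z$. Then $D$ is finite everywhere, the model is regular, and
$$
\sup_{\theta\in U}\|q(\theta;z,\cdot)\|_{L_2}^2\le CD(z),\qquad z\in\R^d.
$$
\end{thm}

Our main result is the following.

\begin{thm}\label{t3}
Let \textbf{A} and \textbf{HW} hold, and let the sequence $P^{\theta_0}_{hk}(x,\cdot)$, $k\ge1$, be tight. Then for $\theta=\theta_0$ the process $X$ has a unique invariant probability measure $\pi$. If $G\in L_2(\pi)$, then:
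\begin{itemize}
\item[(a)] The LAN property holds at $\theta_0$, with $\Delta_n$ and $\Gamma$ given by \eqref{Gamma}.
\item[(b)] Let $e\in\R^m$, and let $b$ be the derivative of $a_\theta$ at $\theta_0$ in the direction $e$. If $\Gamma e=0$, then $\dv(b\pi)=0$ in the sense of distributions. If $b$ is a gradient field, as it always is for $d=1$, then $\Gamma e=0$ if and only if $b=0$ on $\supp\pi$.
\end{itemize}
\end{thm}

\begin{cor}\label{c1}
Let \textbf{A} and \textbf{HW} hold, and let
\be\label{diss}
\limsup_{|z|\to\infty}\frac{a_{\theta_0}(z)\cdot z}{|z|^2}<0 .
\ee
Suppose that, for some $r\in[0,1]$,
$$
G(z)\le C\br z^{r},\qquad \int_{|u|>1}\big(|u|^{2r}+\log|u|\big)\,\mu(du)<\infty .
$$
(For $r=1$ the bound on $G$ is automatic.) Then all the conclusions of Theorem \ref{t3} hold for every $x$.
\end{cor}

\begin{rem}
We have $\kappa=\infty$ for every $\alpha$-stable process whose spectral measure spans $\R^d$, including cylindrical and one-sided ones. For these Corollary \ref{c1} applies with $r<\alpha/2$. For the purely atomic measure $\mu=\sum_{k\ge1}k^2\delta_{2^{-k}}$, the atom with $2^{-k}|\xi|\in[1,2)$ gives $\re\psi(\xi)\ge c\log^2|\xi|$, so again $\kappa=\infty$. The Gamma process with $\mu(du)=\gamma u^{-1}e^{-u}du$, $u>0$, has $\kappa=\gamma$ and is covered when $\gamma h>5/2$. None of these noises is admitted in \cite{IK}.
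\end{rem}

\begin{rem}
The last assertion of Theorem \ref{t3} fails for general vector fields. Let $d=3$, let $Z$ be rotation invariant, and let $a_\theta(z)=-z+(2\pi/h)(\cos\theta,\sin\theta,0)\times z$. The linear flow makes one full turn in time $h$, so $P_h^\theta$ does not depend on $\theta$ and $\Gamma=0$.
\end{rem}

\subsection{Necessity of the conditions}

\begin{thm}\label{t4}
Let $Z$ be any L\'evy process in $\R^d$ and $h>0$.
\begin{itemize}
\item[(a)] Let $a_\theta(z)=\theta-\lambda z$, $\theta\in\R^d$, with a fixed $\lambda\ge0$. If the model is regular or has the LAN property at $\theta_0$, then
$$
\int_0^h\re\psi(e^{-\lambda s}\xi)\,ds\ge\log|\xi|-C,\qquad \xi\neq0 .
$$
\item[(b)] Let $a_\theta(z)=-\theta z$, $\theta>0$. If the model has the LAN property at $\theta_0$, then $\int_{|u|>1}|u|^2\mu(du)<\infty$.
\end{itemize}
\end{thm}

\begin{cor}\label{c2}
{\rm(a)} The model is regular for every $h>0$ and every drift satisfying \textbf{A} with bounded $G$ if and only if $\kappa=\infty$.

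{\rm(b)} Assume that
\be\label{doub}
\re\psi(s\xi)\le C\big(1+\re\psi(\xi)\big),\qquad s\in[1/2,1],\quad\xi\in\R^d .
\ee
Then the LAN property holds for every $h>0$, every $x$, and every drift satisfying \textbf{A} and \eqref{diss} if and only if $\kappa=\infty$ and $\int_{|u|>1}|u|^2\mu(du)<\infty$.
\end{cor}

\begin{rem}\label{rIK}
Let us check that \cite[Theorem 2]{IK} is contained in Corollary \ref{c1}. Its conditions on the drift imply \textbf{A} and \eqref{diss}. Its conditions on the noise include the following: $\Sigma=0$; on $0<|u|\le u_0$ the measure $\mu$ has a density $\varrho>0$ with $|\varrho'(u)|\le C_0\varrho(u)/|u|$; and $\mu(|u|\ge\eps)/\log(1/\eps)\to\infty$ as $\eps\to0$.

It follows that $\varrho(u)\le2^{C_0}\varrho(v)$ whenever $u/v\in[1/2,2]$. Summing over the periods of $u\mapsto\cos\xi u$ we get, for large $|\xi|$,
$$
\re\psi(\xi)\ge2^{-C_0}\mu\big(2\pi/|\xi|\le|u|\le u_0/2\big),
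$$
so $\kappa=\infty$. The substitution $v=su$ gives \eqref{doub}, so for these noises the second moment is the exact moment condition. Finally, in this case $\supp\pi=\R$ by Remark \ref{rsupp} below. The hypothesis $\Gamma>0$ of \cite{IK} therefore means precisely that $\prt_\theta a_{\theta_0}\not\equiv0$.
\end{rem}

\begin{rem}
We do not determine the best constant in \textbf{HW} for finite $\kappa$. For $d=1$ the value $5/2$ in Theorem \ref{t2} cannot be replaced by a number below $2$, because the Gamma location family with shape $\gamma h\le2$ is not regular. We also do not claim the necessity of $\kappa=\infty$ in Corollary \ref{c2}(b) without \eqref{doub}.
\end{rem}

\section{Proof of Theorem \ref{t1}}\label{s3}

We follow Le Cam's scheme, as does \cite[Section 3]{IK}, but use conditional expectations and \eqref{lln} in place of moment bounds. We work under $\P^{\theta_0}_x$, and $\E_j$ is the conditional expectation given $X_0,X_h,\dots,X_{hj}$. Put $v_n=u_n/\sqrt n$, $g_j=g(X_{h(j-1)},X_{hj})$,
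$$
\zeta_{jn}=\left(\frac{p(\theta_0+v_n;X_{h(j-1)},X_{hj})}{p(\theta_0;X_{h(j-1)},X_{hj})}\right)^{1/2}-1,\qquad \eps_{jn}=\zeta_{jn}-\tfrac12v_n\cdot g_j,
$$
and let $s_{jn}$ be the $P_h^{\theta_0+v_n}(X_{h(j-1)},\cdot)$-measure of the set $\{p(\theta_0;X_{h(j-1)},\cdot)=0\}$. Sums run over $1\le j\le n$.

The martingales below become square integrable if we discard the terms with $\sum_{i<j}D(X_{hi})>n(1+\int D\,d\pi)$. This truncation is predictable, and by \eqref{lln} it matters only on an event of vanishing probability. We may therefore use the standard martingale limit theorems.

\begin{lem}\label{l1}
The sums $\sum(\E_{j-1}\eps_{jn}^2+s_{jn})$, $\sum\eps_{jn}^2$ and $\sum(\eps_{jn}-\E_{j-1}\eps_{jn})$ tend to $0$ in probability.
\end{lem}

\begin{proof}
For small $\delta>0$ put
$$
\rho_\delta(z)=\sup_{0<|v|\le\delta}|v|^{-2}\Big\|\sqrt{p(\theta_0+v;z,\cdot)}-\sqrt{p(\theta_0;z,\cdot)}-v\cdot q(\theta_0;z,\cdot)\Big\|^2_{L_2}.
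$$
Then $\rho_\delta\le4D$ and $\rho_\delta\downarrow0$ as $\delta\downarrow0$. Splitting the integral according to whether $p(\theta_0;z,\cdot)$ vanishes, we get for large $n$
$$
\sum(\E_{j-1}\eps_{jn}^2+s_{jn})\le\frac{|u_n|^2}n\sum\rho_\delta(X_{h(j-1)}).
$$
The right hand side converges a.s.\ to $|u|^2\int\rho_\delta\,d\pi$, which is arbitrarily small. This proves the first claim. The other two follow from it by Lenglart's inequality.
\end{proof}

\begin{lem}\label{l2}
The sums $\sum\zeta_{jn}^2$ and $\sum\E_{j-1}\zeta_{jn}^2$ tend to $\frac14u\cdot\Gamma u$, and $\max_j|\zeta_{jn}|$ tends to $0$, in probability. Moreover, $\Delta_n\Rightarrow N(0,\Gamma)$.
\end{lem}

\begin{proof}
By \eqref{lln}, both $n^{-1}\sum g_jg_j^\top$ and $n^{-1}\sum\E_{j-1}g_jg_j^\top$ converge a.s.\ to $\Gamma$. The first convergence implies $n^{-1/2}\max_j|g_j|\to0$. Lemma \ref{l1} and Minkowski's inequality now give the statements about $\zeta_{jn}$. Next, \eqref{lln} yields for each $R$
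$$
\frac1n\sum\E_{j-1}|g_j|^21_{|g_j|>R}\to\int_{|g|>R}|g|^2\,d\Pi\quad\text{a.s.},
$$
so the conditional Lindeberg condition holds. Since $\E_{j-1}g_j=0$, the martingale central limit theorem applies.
\end{proof}

We can now finish the proof. The identity $\E_{j-1}(1+\zeta_{jn})^2=1-s_{jn}$ gives
$$
2\E_{j-1}\eps_{jn}=2\E_{j-1}\zeta_{jn}=-\E_{j-1}\zeta_{jn}^2-s_{jn}.
$$
By the two lemmas, $2\sum\zeta_{jn}=u\cdot\Delta_n-\frac14u\cdot\Gamma u+o_\P(1)$, and hence
\begin{align*}
\log\mathcal L_n(u_n)=2\sum\log(1+\zeta_{jn})&=2\sum\zeta_{jn}-(1+o_\P(1))\sum\zeta_{jn}^2\\
&=u\cdot\Delta_n-\tfrac12u\cdot\Gamma u+o_\P(1).
\end{align*}
This proves Theorem \ref{t1}. \qed

\section{Proof of Theorem \ref{t2}}\label{s4}

Write $Z=Z^0+Z^1$, where $Z^1$ is the sum of the jumps of modulus greater than $1$. The two parts are independent, and $Z^*=\sup_{t\le h}|Z_t^0|$ has all moments. The exponent $\psi_0$ of $Z^0$ differs from $\psi$ by a bounded function. By \textbf{HW} we can fix $\sigma\in(d/2,\ell]$ and $\kappa_1\in(0,\kappa)$ such that
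$$
h_1:=(2+\sigma)/\kappa_1<h .
$$

For scalar or vector-valued $f$ put $\hat f(\xi)=\int e^{i\xi\cdot y}f(dy)$ and
$$
\|f\|^2_{(s)}=(2\pi)^{-d}\int\br\xi^{2s}|\hat f(\xi)|^2d\xi,\qquad \|f\|_{(s,N)}^2=\sum_{|\alpha|\le N}\|y^\alpha f\|^2_{(s)} .
$$
Thus $\|\cdot\|_{(s)}$ is the norm of the Sobolev space $H^s$. Absolutely continuous measures are identified with their densities. The norm $\|f\|_{(2,N)}$ is equivalent to $\sum_{|\beta|\le2}\|\br y^N\prt^\beta f\|_{L_2}$ and to $\|\br y^Nf\|_{(2)}$. Let $\HH$ be the space with the norm $\|\cdot\|_{(2,d)}$. By the Cauchy inequality, $\|f\|_{L_1}+\|\nabla f\|_{L_1}\le C\|f\|_\HH$. Finally, $\|\cdot\|_{C^\ell}$ is the sum of the supremum norms of the derivatives of orders $0,\dots,\ell$.

\subsection{Sobolev bounds for weighted laws}

Consider a vector field $b$ and a square matrix valued function $M$ on $\R^d$ with
\be\label{bM}
b(0)=0,\qquad\|\nabla b\|_{C^\ell}+\|M\|_{C^\ell}\le L .
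\ee
Let $f$ be a vector-valued measure with all moments, or a vector-valued function in $L_2$. For $\tau>0$, denote by $Tf$ the image of the measure $(I+\tau M)f$ under the map $F(y)=y+\tau b(y)$. Denote by $Sf$ the convolution of $Tf$ with the law of $Z^0_\tau$.

\begin{lem}\label{l3}
For each $N\ge0$ there are $C$ and $\tau_0>0$, depending on $b,M$ only through $L$ and the size of $M$, such that for $\tau\le\tau_0$
\begin{align}
\|Sf\|_{(s+\kappa_1\tau,N)}&\le e^{C\tau}\|f\|_{(s,N)},&&|s|\le\ell,\label{gain}\\
\|\prt^\beta Sf-S\prt^\beta f\|_{(0)}&\le C\tau\|f\|_{(2)},&&|\beta|\le2.\label{comm}
\end{align}
\end{lem}

\begin{proof}
\emph{The drift.} Let $\Phi$ be a diffeomorphism of $\R^d$ and $A$ a matrix function with
\be\label{near}
\|\nabla\Phi-I\|_{C^\ell}+\|A-I\|_{C^\ell}\le C\tau .
\ee
By the chain rule, for $|\beta|\le\ell$,
\be\label{chain}
\big|\prt^\beta\big(A\,(f\circ\Phi)\big)-(\prt^\beta f)\circ\Phi\big|\le C\tau\sum_{|\gamma|\le|\beta|}|\prt^\gamma f|\circ\Phi .
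\ee
Composition with $\Phi$ has norm at most $1+C\tau$ in $L_2$, and $\|f\|_{(\ell)}^2$ is a linear combination of $\|\prt^\beta f\|_{L_2}^2$, $|\beta|\le\ell$, with positive coefficients. So $f\mapsto A\,(f\circ\Phi)$ has norm at most $1+C\tau$ in $H^\ell$.

For small $\tau$ the operator $T$ has this form, with $\Phi=F^{-1}$ and $A=(I+\tau M\circ\Phi)\det\nabla\Phi$. Here \eqref{near} follows from $\nabla\Phi=(I+\tau(\nabla b)\circ\Phi)^{-1}$. The adjoint $f\mapsto(I+\tau M)^\top(f\circ F)$ has the same form. By duality $T$ has norm at most $1+C\tau$ also in $H^{-\ell}$. This space contains the finite measures, and on them the dual definition agrees with the original one. Interpolation between these two spaces, which are weighted $L_2$ spaces in $\xi$, gives the same bound in $H^s$ for $|s|\le\ell$.

To include the weights, write $b(y)=\big(\int_0^1\nabla b(ry)\,dr\big)y$. It follows that
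$$
F(y)^\alpha=y^\alpha+\tau\sum_{|\gamma|=|\alpha|}B_{\alpha\gamma}(y)y^\gamma,\qquad\|B_{\alpha\gamma}\|_{C^\ell}\le C .
$$
Now $y^\alpha Tf$ is the image of $F^\alpha(I+\tau M)f$ under $F$. Hence the array $(y^\alpha Tf)_{|\alpha|\le N}$ is obtained from $(y^\alpha f)_{|\alpha|\le N}$ by an operator of the same type as $T$, with a larger matrix bounded in $C^\ell$. Therefore
\be\label{Tb}
\|Tf\|_{(s,N)}\le(1+C\tau)\|f\|_{(s,N)},\qquad|s|\le\ell .
\ee

\emph{The noise.} The derivatives of $\psi_0$ of each order $\ge2$ are bounded. Since $|1-e^{it}|^2=2(1-\cos t)$, the Cauchy inequality gives
$$
|\nabla\psi_0(\xi)|\le C+|\Sigma\xi|+\int_{|u|\le1}|u|\,|1-e^{i\xi\cdot u}|\,\mu(du)\le C\Big(1+\sqrt{\re\psi_0(\xi)}\Big).
$$
Fix $\xi$ and consider the vector $\omega(t)=\big(\prt_\xi^\alpha(e^{-t\psi_0}\widehat{Tf})(\xi)\big)_{|\alpha|\le N}$. By the Leibniz rule, $\omega'=-\psi_0\omega+B\omega$ with a matrix $B$ of norm at most $C(1+\sqrt{\re\psi_0})$. As $\kappa_1<\kappa$, we have
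$$
-\re\psi_0(\xi)+C\Big(1+\sqrt{\re\psi_0(\xi)}\Big)\le C'-\kappa_1\log\br\xi ,\qquad\xi\in\R^d.
$$
So $|\omega(\tau)|\le e^{C'\tau}\br\xi^{-\kappa_1\tau}|\omega(0)|$, which together with \eqref{Tb} proves \eqref{gain}.

Finally, \eqref{near} and \eqref{chain} give \eqref{comm} with $T$ in place of $S$. Convolution with a probability measure commutes with $\prt^\beta$ and is a contraction in $L_2$, so \eqref{comm} follows.
\end{proof}

Now let $b_t,M_t$, $t\in[0,h]$, satisfy \eqref{bM}, and let $c_t$ be vector fields with $\|\br y^{-4}c_t\|_{C^\ell}\le\gamma_t$. We suppose that $[0,h)$ splits into finitely many intervals $[t',t'')$, on each of which $b,M,c,\gamma$ are restrictions of continuous functions on $[t',t'']\times\R^d$. Define the $\R^d$-valued processes $Y,V$ by
\be\label{YV}
dY_t=b_t(Y_t)\,dt+dZ_t^0,\qquad dV_t=\big(M_t(Y_t)V_t+c_t(Y_t)\big)dt,
\ee
with $Y_0=0$ and $V_0=v$.

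\begin{lem}\label{l4}
The measure $\E[V_h;Y_h\in dy]$ has a density $f\in\HH$, and
$$
\|f\|_\HH\le C\Big(|v|+\int_0^h\gamma_t\,dt\Big),
$$
where $C$ depends on the coefficients only through $L$. For fixed $L$ and $R$, the densities obtained from all the data with $|v|+\sup_t\gamma_t\le R$ form a relatively compact subset of $\HH$.
\end{lem}

The choice $M=0$, $c=0$ shows that the lemma covers the law of $Y_h$ itself.

\begin{proof}
Let $(Y^n_k,V^n_k)$, $0\le k\le n$, be the Euler scheme for \eqref{YV} with the step $\tau=h/n$. For each path of $Z^0$, this is the Euler scheme for an ordinary differential equation for $(Y-Z^0,V)$, whose right hand side is c\`adl\`ag in time and locally Lipschitz in space. So $(Y^n_n,V^n_n)\to(Y_h,V_h)$ a.s. By Gronwall's lemma $|Y^n_k|\le CZ^*$, hence $|V_n^n|$ is bounded by a fixed multiple of $(1+Z^*)^4$.

Let $p_k$ be the law of $Y^n_k$, and let $f_k=\E[V^n_k;Y^n_k\in\cdot\,]$. By dominated convergence, $f_n$ tends weakly to $f=\E[V_h;Y_h\in\cdot\,]$. Let $S_k$ be the operator $S$ built from $b_{k\tau},M_{k\tau}$, and $S_k^0$ the one built from $b_{k\tau}$ and $M=0$. Then
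\be\label{rec}
p_{k+1}=S_k^0p_k,\qquad f_{k+1}=S_kf_k+\tau S_k^0(c_{k\tau}p_k),
\ee
with $p_0=\delta_0$ and $f_0=v\delta_0$.

Put $s_k=\min(2,-\sigma+\kappa_1k\tau)\in[-\ell,\ell]$. Since $\delta_0\in H^{-\sigma}$, \eqref{gain} gives $\|p_k\|_{(s_k,d+5)}\le C$. Multiplication by a function $\phi$ has norm at most $C\|\phi\|_{C^\ell}$ in $H^s$, $|s|\le\ell$, again by duality and interpolation. As $\br y^4$ is a polynomial, we get $\|c_{k\tau}p_k\|_{(s_k,d+1)}\le C\gamma_{k\tau}$. Now \eqref{gain} and \eqref{rec} yield
\be\label{fk}
\|f_k\|_{(s_k,d+1)}\le C\Big(|v|+\tau\sum_{i<k}\gamma_{i\tau}\Big).
\ee
We have $s_k=2$ when $k\tau\ge h_1$. Taking $k=n\to\infty$ we obtain the required bound, even for the stronger norm $\|f\|_{(2,d+1)}$.

We turn to compactness, and allow $C$ to depend on $R$. Fix $\delta\in(0,h-h_1)$ with $\kappa_1\delta\le2$, and let $j$ be the first index with $j\tau\ge h-\delta$. For $k\ge j$ and $|\beta|\le2$, relations \eqref{comm}, \eqref{rec} and \eqref{fk} show that
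$$
\|\prt^\beta f_{k+1}-S_k\prt^\beta f_k\|_{(0)}\le C\tau .
$$
Iterating and using \eqref{gain} with $N=0$, we get for large $n$
$$
\|\prt^\beta f_n-S_{n-1}\cdots S_j\prt^\beta f_j\|_{(0)}\le C\delta,\qquad\|S_{n-1}\cdots S_j\prt^\beta f_j\|_{(\kappa_1\delta/2)}\le C,
$$
with $C$ independent of $\delta$. By Fatou's lemma,
\be\label{tail}
\int_{|\xi|>r}\br\xi^4|\hat f(\xi)|^2d\xi\le C\big(\delta^2+r^{-\kappa_1\delta}\big),\qquad r\ge1 .
\ee
Our set of densities is bounded in the norm $\|\cdot\|_{(2,d+1)}$, so it is relatively compact in $L_2$ by Rellich's theorem. By \eqref{tail} it is relatively compact in $H^2$. The bound with the weight $\br y^{d+1}$ makes the contribution of large $|y|$ to the norm of $\HH$ uniformly small, so the set is relatively compact in $\HH$.
\end{proof}

\subsection{Square roots}

Inequality \eqref{LV} below, with $\delta=\infty$, is the $H^2$ case of the inequality of \cite{LV}. We need a localized form of it to obtain continuity.

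\begin{lem}\label{l5}
Let $B>0$, and let $(f,p)\in\HH\times L_1$ satisfy $0\le f\le Bp$. Then $\nabla f=0$ a.e.\ on $\{p=0\}$, and
$$
\|\nabla f/\sqrt p\,\|^2_{L_2}\le CB\|f\|_\HH
$$
with $C=C(d)$. For fixed $B$, the map $(f,p)\mapsto\nabla f/\sqrt p\in L_2$ is continuous on the set of such pairs.
\end{lem}

\begin{proof}
Put $F=\br y^df\in H^2$. The gradient of a Sobolev function vanishes a.e.\ on each of its level sets. So $\nabla F$, and then $\nabla^2F$, vanish a.e.\ on $\{F=0\}$. This gives the first claim.

For $\eps>0$ and $\delta\in(0,\infty]$ let $\eta(t)=\big((t+\eps)^{-1}-(\delta+\eps)^{-1}\big)_+$. On almost every line parallel to the $i$-th axis, $F$ belongs to $H^2(\R)$. There $\eta(F)(\prt_iF)^3$ is absolutely continuous and vanishes at infinity. Integrating its derivative, we get
$$
\int_{F<\delta}\frac{(\prt_iF)^4}{(F+\eps)^2}\,dy=3\int\eta(F)(\prt_iF)^2\prt_i^2F\,dy\le3\int_{F<\delta}\frac{(\prt_iF)^2}{F+\eps}|\prt_i^2F|\,dy .
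$$
The left hand side is finite, so the Cauchy inequality and the limit $\eps\to0$ give
\be\label{LV}
\int_{F<\delta}\frac{(\prt_iF)^4}{F^2}\,dy\le9\int_{F<\delta}(\prt_i^2F)^2dy .
\ee
Write $\mathcal RF=\nabla F/\sqrt F$. Then $\|\mathcal RF\|_{L_4}^2\le C\|f\|_\HH$, and
\be\label{Rf}
\frac{\nabla f}{\sqrt p}=\sqrt{\frac fp}\;\mathcal Rf,\qquad\mathcal Rf=\br y^{-d/2}\mathcal RF-\frac{d}{\br y^2}\sqrt f\;y .
\ee
Since $\br y^{-d}\in L_2$, the stated bound follows.

Let $(f_n,p_n)\to(f,p)$, and put $F_n=\br y^df_n$. It suffices to argue along subsequences, so we assume that $F_n$, $\nabla F_n$ and $p_n$ converge a.e. Fix $\delta>0$ and put $E_n=\{F=0,\ F_n<\delta\}$. The functions $|\mathcal RF_n-\mathcal RF|^21_{\R^d\setminus E_n}$ are bounded in $L_2$ and tend to zero a.e. Hence they tend to zero weakly in $L_2$, and their integrals against $\br y^{-d}$ tend to zero. On $E_n$ we have $\mathcal RF=0$, and \eqref{LV} gives
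$$
\limsup_{n\to\infty}\int_{E_n}\br y^{-d}|\mathcal RF_n|^2dy\le C\Big(\int_{F\le\delta}|\nabla^2F|^2dy\Big)^{1/2}.
$$
The right hand side vanishes as $\delta\to0$. Thus $\br y^{-d/2}\mathcal RF_n\to\br y^{-d/2}\mathcal RF$ in $L_2$. Also $\sqrt{f_n}\to\sqrt f$ in $L_2$, so $\mathcal Rf_n\to\mathcal Rf$ in $L_2$. The factors $\sqrt{f_n/p_n}$ in \eqref{Rf} are bounded by $\sqrt B$ and converge a.e.\ on $\{p>0\}$, while $\mathcal Rf=0$ on $\{p=0\}$. This proves the continuity.
\end{proof}

\subsection{The model conditioned on the large jumps}

Fix the initial point $z$ and a path $w$ of $Z^1$. Let $X^\theta$ solve \eqref{sde} with the noise $Z^0+w$, and define the non-random function $\varphi=\varphi^\theta$ by
$$
\varphi_t=z+\int_0^ta_\theta(\varphi_s)\,ds+w_t .
$$
Put
\be\label{coef}
b_t(y)=a_\theta(\varphi_t+y)-a_\theta(\varphi_t),\qquad M_t(y)=\nabla a_\theta(\varphi_t+y).
\ee
Then $Y=X^\theta-\varphi$ solves the first equation in \eqref{YV}, and $|Y_t|\le CZ^*$. By \textbf{A}, condition \eqref{bM} holds with $L$ independent of $z$, $w$ and $\theta$. By Lemma \ref{l4}, $Y_h$ has a density $\tilde p_\theta\in\HH$, so $X_h^\theta$ has the density $p^w_\theta=\tilde p_\theta(\cdot-\varphi_h)$. Denote
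$$
K_t=1+G(\varphi^\theta_t),\qquad K(\theta,w)=\int_0^hK_t\,dt .
$$

\begin{lem}\label{l6}
There is a continuous map $\theta\mapsto q_\theta^w$ from $U$ to $L_2(\R^d;\R^m)$ such that $q^w_\theta=0$ on $\{p_\theta^w=0\}$,
\be\label{qw}
\|q^w_\theta\|_{L_2}\le CK(\theta,w)
\ee
with $C$ independent of $z,w,\theta$, and, for $\theta,\theta+v\in U$,
\be\label{NL}
p^w_{\theta+v}-p^w_\theta=2\int_0^1\sqrt{p^w_{\theta+sv}}\;v\cdot q^w_{\theta+sv}\,ds\quad\text{in }L_1 .
\ee
\end{lem}

\begin{proof}
We construct the component of $q_\theta^w$ for one coordinate of $\theta$, and write $\prt$ for the derivative in this coordinate. The process $X^\theta-Z^0-w$ solves an ordinary differential equation, so $X_h^\theta$ is pathwise $C^1$ in $\theta$, and
\be\label{dX}
\prt X^\theta_h=\int_0^hJ_{t,h}\,c_t(Y_t)\,dt,\qquad c_t(y)=(\prt a_\theta)(\varphi_t+y).
\ee
Here $J_{t,h}$ is the propagator of the linear equation with the matrix $M_t(Y_t)$. We have $|J_{t,h}|\le C$ and $|c_t(y)|\le CK_t\br y$, and the derivatives of $c_t$ of orders $1,\dots,\ell$ are bounded.

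Lemma \ref{l5} requires bounded non-negative weights, so we decompose \eqref{dX}. Take a smooth partition of unity $\chi_k(y)=\chi(2^{-k}\br y)$, $k\ge0$, with $\chi\ge0$ supported in $[1/2,2]$. Put
$$
V^k=\int_0^hJ_{t,h}\,(\chi_kc_t)(Y_t)\,dt,\qquad W^k=C_12^k\int_0^hK_t\,\chi_k(Y_t)\,dt .
$$
Then $\sum_kV^k=\prt X_h^\theta$ in $L_1(\P)$, and for a large enough constant $C_1$
$$
|V^k|\le W^k\le C_12^kK(\theta,w).
$$
Both $V^k$ and $W^k$ are terminal values, or components of terminal values, of equations of the form \eqref{YV}, with $v=0$ and $\gamma_t=C2^{-3k}K_t$. For $W^k$ the matrix is zero. By Lemma \ref{l4}, the measures $\E[W^k\pm V^k_i;Y_h\in dy]$, $i=1,\dots,d$, have densities $f_{ki}^\pm$ with
$$
0\le f^\pm_{ki}\le C2^kK(\theta,w)\,\tilde p_\theta,\qquad\|f_{ki}^\pm\|_\HH\le C2^{-3k}K(\theta,w).
$$
Lemma \ref{l5} gives $\|\nabla f^\pm_{ki}/\sqrt{\tilde p_\theta}\|_{L_2}\le C2^{-k}K(\theta,w)$. For fixed $z,w$, the quantity $K_t$ is bounded in $t\le h$ and $\theta\in U$. So the series
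$$
\tilde q_\theta=-\frac14\sum_{k\ge0}\sum_{i=1}^d\frac{\prt_{y_i}f^+_{ki}-\prt_{y_i}f^-_{ki}}{\sqrt{\tilde p_\theta}}
$$
converges in $L_2$ uniformly in $\theta$. We set $q_\theta^w=\tilde q_\theta(\cdot-\varphi_h)$, and \eqref{qw} follows.

For fixed $k$, the variables $Y_h,V^k,W^k$ are pathwise continuous in $\theta$, and the last two are bounded. So $f^\pm_{ki}$ and $\tilde p_\theta$ are weakly continuous in $\theta$ as measures. By the compactness statement of Lemma \ref{l4} they are continuous in $\HH$. Lemma \ref{l5} shows that each term of the series is continuous in $L_2$. Translations are strongly continuous, so $q^w_\theta$ is continuous in $L_2$ and $p_\theta^w$ is continuous in $L_1$.

Finally, $|\prt X^\theta_h|\le CK(\theta,w)(1+Z^*)$, so for $\phi\in C_c^\infty(\R^d)$ we may differentiate under the expectation:
\begin{align*}
\prt\,\E\phi(X_h^\theta)&=\sum_k\E\,\nabla\phi(\varphi_h+Y_h)\cdot V^k\\
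&=\frac12\sum_{k,i}\int\prt_{y_i}\phi(\varphi_h+y)\,(f_{ki}^+-f_{ki}^-)(y)\,dy=2\int\phi\,\sqrt{p_\theta^w}\,q_\theta^w\,dy .
\end{align*}
Integration in $\theta$ gives \eqref{NL}.
\end{proof}

\subsection{Averaging over the large jumps}

Two solutions of \eqref{sde} with the same noise and parameter, started at $z$ and $z'$, stay within $C|z-z'|$ of each other on $[0,h]$. Since $G$ is Lipschitz, $D$ is finite everywhere. By Gronwall's lemma,
\be\label{gron}
\sup_{\theta\in U,\ t\le h}|\varphi^\theta_t-\varphi^{\theta_0}_t|\le C\int_0^hG(\varphi_t^{\theta_0})\,dt .
\ee
Also $G(\varphi_t^{\theta_0})\le G(X_t^{\theta_0})+CZ^*$. Hence, if $Q$ is the law of $Z^1$,
\be\label{KD}
\int\sup_{\theta\in U}K(\theta,w)^2\,Q(dw)\le CD(z).
\ee

What remains is an instance of the preservation of regularity under a loss of information, cf.\ \cite{LY}, followed by H\'ajek's differentiability argument, cf.\ \cite[Lemma 7.6]{vdV}. Choose jointly measurable versions of $p_\theta^w(y)$ and $q^w_\theta(y)$. By \eqref{qw}, \eqref{KD} and dominated convergence, $\sqrt{p^w_\theta}$ and $q^w_\theta$ are continuous in $\theta$ as elements of $L_2(Q\otimes dy)$. The transition density is $p_\theta=\int p_\theta^w\,Q(dw)$. Put
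$$
q_\theta=\frac1{\sqrt{p_\theta}}\int\sqrt{p^w_\theta}\,q^w_\theta\,Q(dw).
$$
By the Cauchy inequality,
\be\label{dom}
|q_\theta(y)|^2\le\int|q^w_\theta(y)|^2Q(dw),
\ee
and so $\|q_\theta\|_{L_2}^2\le CD(z)$.

Let $\theta_n\to\theta$. Along a subsequence, $\sqrt{p^w_{\theta_n}(y)}$ and $q^w_{\theta_n}(y)$ converge in $L_2(Q)$ for a.e.\ $y$. If $p_\theta(y)>0$, this gives $q_{\theta_n}(y)\to q_\theta(y)$. If $p_\theta(y)=0$, then $q^w_\theta(y)=0$ for $Q$-a.a.\ $w$, and \eqref{dom} gives $q_{\theta_n}(y)\to0=q_\theta(y)$. The right hand side of \eqref{dom} converges in $L_1$, so $q_{\theta_n}\to q_\theta$ in $L_2$. Thus $q_\theta$ is continuous.

Integrating \eqref{NL} w.r.t.\ $Q$, we get the same identity for $p_\theta$ and $q_\theta$. The function $s\mapsto p_{\theta+sv}$ then has a version which is absolutely continuous for a.e.\ $y$, and for $\eps>0$ the chain rule gives
$$
\sqrt{p_{\theta+v}+\eps}-\sqrt{p_\theta+\eps}=\int_0^1\Big(\frac{p_{\theta+sv}}{p_{\theta+sv}+\eps}\Big)^{1/2}v\cdot q_{\theta+sv}\,ds .
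$$
Since $q=0$ on $\{p=0\}$, the limit $\eps\to0$ yields $\sqrt{p_{\theta+v}}-\sqrt{p_\theta}=\int_0^1v\cdot q_{\theta+sv}\,ds$. So $\sqrt{p_\theta}$ is continuously differentiable in $L_2$ with the gradient $q_\theta$. This proves Theorem \ref{t2}. \qed

\section{Proof of Theorem \ref{t3} and Corollary \ref{c1}}\label{s5}

In this section $P_t=P_t^{\theta_0}$. The next two lemmas use only \textbf{A} and \textbf{HW}.

\begin{lem}\label{l7}
For all $z,z'\in\R^d$, $f\in C_c^1(\R^d)$ and $i\le d$,
\be\label{TV}
\|P_h(z,\cdot)-P_h(z',\cdot)\|_{TV}\le C|z-z'|,
\ee
\be\label{ibp}
|P_h(\prt_if)(z)|^2\le C\,P_h(f^2)(z).
\ee
\end{lem}

\begin{proof}
By Jensen's inequality it suffices to prove both bounds conditionally on $Z^1=w$, with constants independent of $w$. The derivative of $X_h$ w.r.t.\ $z$ in a unit direction $v$ is the variable $V_h$ from \eqref{YV}, with the coefficients \eqref{coef} and $c=0$. Let $f_v$ be the density from Lemma \ref{l4}. For $\phi\in C_c^\infty$,
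$$
|v\cdot\nabla_z\E\phi(X_h)|=\Big|\int\phi(\varphi_h+y)\dv f_v(y)\,dy\Big|\le C\sup|\phi| ,
$$
which gives \eqref{TV}. Lemmas \ref{l4} and \ref{l5} give $\|\nabla\tilde p_{\theta_0}/\sqrt{\tilde p_{\theta_0}}\|_{L_2}\le C$. Integration by parts and the Cauchy inequality then give \eqref{ibp}.
\end{proof}

\begin{lem}\label{l8}
If a finite signed measure $\rho$ satisfies $\rho P_h=\rho$ and $\rho(\R^d)=0$, then $\rho=0$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of sums $u=u_1+\dots+u_k+v$, where $k\ge0$, $u_i\in\supp\mu\setminus\{0\}$, and $v$ lies in the range of $\Sigma$. We claim that
\be\label{reach}
\operatorname{dist}\big(z+u,\supp P_t(z,\cdot)\big)\to0\quad\text{as }t\to0,\qquad z\in\R^d,\quad u\in\mathcal S .
\ee
Take $r>0$ smaller than all the $|u_i|$. Split $Z$ into three independent parts: the Gaussian part, the sum of the jumps of modulus greater than $r$, and the remainder. Fix $\eps>0$. For all small $t$, each of the following events on $[0,t]$ has positive probability:
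\begin{itemize}
\item the first part stays within $\eps$ of the path $s\mapsto sv/t$;
\item the second part has exactly $k$ jumps, the $i$-th of them within $\eps$ of $u_i$;
\item the third part stays within $\eps$ of zero.
\end{itemize}
On their intersection $|Z_t-u|\le(k+2)\eps$, and $\sup_{s\le t}|Z_s|$ is bounded independently of $t$. Hence $|X_t-z-Z_t|\le Ct$ there, and \eqref{reach} follows.

The group $\mathcal S-\mathcal S$ is dense in $\R^d$. Otherwise there would be $\xi\ne0$ with $e^{i\xi\cdot u}=1$ for all $u\in\mathcal S$. Then $\re\psi(n\xi)=0$ for all integers $n$, which contradicts $\kappa>0$. So, by \eqref{reach}, for any $z,z'$ the distance between the supports of $P_t(z,\cdot)$ and $P_t(z',\cdot)$ tends to zero as $t\to0$.

Suppose that $\rho\ne0$. We have $\rho^\pm\le\rho^\pm P_h$ with equal total masses, so $\rho^+$ and $\rho^-$ are non-zero, invariant and mutually singular. Hence there are a Borel set $A$ and points $z,z'$ with $P_{2h}(z,A)=1$ and $P_{2h}(z',A)=0$. For $t\le h$ the function $P_{2h-t}1_A=P_h(P_{h-t}1_A)$ is Lipschitz by \eqref{TV}, with a constant independent of $t$. It equals $1$ on $\supp P_t(z,\cdot)$ and $0$ on $\supp P_t(z',\cdot)$. For small $t$ this is impossible.
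\end{proof}

\begin{rem}\label{rsupp}
If $\pi$ is invariant and $z\in\supp\pi$, then $\supp P_t(z,\cdot)\subset\supp\pi$ by the Feller property. So \eqref{reach} gives $\supp\pi+\mathcal S\subset\supp\pi$. In particular, $\supp\pi=\R^d$ when $\supp\mu$ contains a neighborhood of the origin.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t3}]
The averages $\nu_n=n^{-1}\sum_{k=1}^nP_{hk}(x,\cdot)$ are tight, and their weak limit points are $P_h$-invariant by the Feller property. By Lemma \ref{l8}, $P_h$ has exactly one invariant probability measure $\pi$, and $\nu_n\Rightarrow\pi$. For every $t$ the measure $\pi P_t$ is $P_h$-invariant, so $\pi P_t=\pi$. Thus $\pi$ is the unique invariant probability measure of $X$.

(a) By uniqueness, the stationary chain with the kernel $P_h$ is ergodic. Given $f$, let $\phi(z)$ be the $\P^{\theta_0}_z$-probability of the convergence in \eqref{lln}. Birkhoff's theorem gives $\int\phi\,d\pi=1$. The event in question is shift invariant, so $\phi=P_h\phi$, and $\phi$ is continuous by \eqref{TV}. Hence $\phi(x)=\int\phi\,d\nu_n\to1$, which is condition 3 of Theorem \ref{t1}. Conditions 1 and 2 follow from Theorem \ref{t2}, because $\int D\,d\pi=1+h\int G^2d\pi<\infty$.

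(b) Let $f$ belong to the class $C^1_b$ of bounded functions with a bounded continuous gradient. The argument for \eqref{gron} shows that $\sup_{\theta}|\prt_\theta X^\theta_h|\le C\int_0^hG(X_t^{\theta_0})\,dt$, which is integrable. So we can differentiate $P_h^\theta f(z)$ at $\theta_0$ in the direction $e$ in two ways: by regularity, and by \eqref{dX} together with the Markov property. This gives
\be\label{duh}
\int f(y)\,e\cdot g(z,y)\,P_h(z,dy)=\int_0^hP_t\big(b\cdot\nabla P_{h-t}f\big)(z)\,dt .
\ee
Note that $\Gamma e=0$ if and only if $e\cdot g=0$ $\Pi$-a.e. If $b=0$ on $\supp\pi$, then for $\pi$-a.a.\ $z$ the right hand side of \eqref{duh} vanishes for all $f$, and so $\Gamma e=0$.

Conversely, let $\Gamma e=0$. Put $\Lambda(f)=\int b\cdot\nabla f\,d\pi$. Integrating \eqref{duh} w.r.t.\ $\pi$ gives $\int_0^h\Lambda(P_tf)\,dt=0$. The formula $\nabla P_tf(z)=\E_z^{\theta_0}J_{0,t}^\top\nabla f(X_t)$ shows that $P_t$ preserves $C_b^1$ and that $\Lambda(P_tf)$ is continuous in $t$. Replacing $f$ by $P_sf$, we get $\int_s^{s+h}\Lambda(P_tf)\,dt=0$ for all $s\ge0$. Differentiation at $s=0$ yields
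\be\label{Lam}
\Lambda(P_hf)=\Lambda(f),\qquad f\in C_b^1 .
\ee
For $f\in C^1_c$ write $b\cdot\nabla f=\dv(fb)-f\dv b$. By \eqref{ibp} and the invariance of $\pi$,
$$
|\Lambda(f)|\le C\big(1+\|b\|_{L_2(\pi)}\big)\sup|f| .
$$
So $\rho=-\dv(b\pi)$ is a finite signed measure. Since $b\in L_1(\pi)$, smooth cut-offs extend the identity $\Lambda(f)=\int f\,d\rho$ to all $f\in C_b^1$. Then $\rho(\R^d)=\Lambda(1)=0$, and $\rho P_h=\rho$ by \eqref{Lam}. Lemma \ref{l8} gives $\rho=0$.

Suppose in addition that $b=\nabla\Psi$. Take $\chi\in C_c^\infty$ equal to $1$ near the origin, and apply $\Lambda(f)=0$ to $f(z)=\chi(z/R)\arctan\Psi(z)$. As $R\to\infty$ we obtain
$$
\int\frac{|b|^2}{1+\Psi^2}\,d\pi=0 .
$$
Since $b$ is continuous, it vanishes on $\supp\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Put $O_t=\int_0^te^{-(t-s)}dZ^0_s$, so that $\sup_t\E|O_t|^2<\infty$. The process $R=X-O$ satisfies
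$$
dR_t=\big(a_{\theta_0}(R_t+O_t)+O_t\big)dt+dZ^1_t .
$$
By \eqref{diss} and the Lipschitz property of $a_{\theta_0}$, between the jumps of $Z^1$ we have $\frac d{dt}\br{R_t}\le-c\br{R_t}+C(1+|O_t|)$. Hence
$$
|X_t|\le\br x+|O_t|+C\int_0^te^{-c(t-s)}(1+|O_s|)\,ds+\sum_{s\le t}e^{-c(t-s)}|\Delta Z^1_s| .
$$
All the terms except the last are bounded in $L_2(\P)$ uniformly in $t$. By time reversal, the last one is stochastically dominated by $\eta=\sum_ke^{-cT_k}|\Delta Z^1_{T_k}|$, where $T_k$ are the jump times of $Z^1$ (and $\eta=0$ if $Z^1=0$).

Almost surely, $T_k$ grows linearly and, by the logarithmic moment condition, $k^{-1}\log|\Delta Z^1_{T_k}|\to0$. So $\eta<\infty$ a.s., which gives the tightness. If $r=0$, then $G$ is bounded. If $r>0$, then $\E\eta^{2r}<\infty$, by subadditivity for $2r\le1$ and by Minkowski's inequality otherwise. Hence $\sup_t\E^{\theta_0}_x|X_t|^{2r}<\infty$, and $\nu_n\Rightarrow\pi$ gives $\int|z|^{2r}\pi(dz)<\infty$. In both cases $G\in L_2(\pi)$.
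\end{proof}

\section{Proof of Theorem \ref{t4} and Corollary \ref{c2}}\label{s6}

Let $\dH$ be the Hellinger distance, $\dH^2(\nu,\nu')=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$. For a fixed $u$ put
$$
H_n(z)=\dH\big(P_h^{\theta_0+u/\sqrt n}(z,\cdot),P_h^{\theta_0}(z,\cdot)\big).
$$
We use the following standard necessary condition.

\begin{lem}\label{l9}
Under the LAN property, the sequence $\sum_{j=0}^{n-1}H_n^2(X_{hj})$ is bounded in $\P_x^{\theta_0}$-probability.
\end{lem}

\begin{proof}
The variable $\mathcal L_n(u)$ is the product of the one-step likelihood ratios. Given the past, the square root of the $(j+1)$-th factor has expectation $1-\frac12H_n^2(X_{hj})\le\exp(-\frac12H_n^2(X_{hj}))$. Hence
$$
\E_x^{\theta_0}\Big[\sqrt{\mathcal L_n(u)}\,\exp\Big(\frac12\sum_{j=0}^{n-1}H_n^2(X_{hj})\Big)\Big]\le1 .
$$
Since $\log\mathcal L_n(u)$ is bounded in probability, Markov's inequality gives the claim.
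\end{proof}

The total variation norm does not exceed $2\dH$. So, for a probability measure $\nu$ and its translate $\nu^v$ by a vector $v$,
\be\label{shift}
|\hat\nu(\xi)|\,|e^{i\xi\cdot v}-1|\le2\,\dH(\nu,\nu^v).
\ee

\begin{proof}[Proof of Theorem \ref{t4}]
(a) Let $\nu$ be the law of $\int_0^he^{-\lambda(h-s)}dZ_s$, and $c_0=\int_0^he^{-\lambda s}ds$. Then $P_h^\theta(z,\cdot)$ is the translate of $\nu$ by $e^{-\lambda h}z+c_0\theta$, and
$$
|\hat\nu(\xi)|=\exp\Big(-\int_0^h\re\psi(e^{-\lambda s}\xi)\,ds\Big).
$$
Let $u$ be a coordinate vector. The function $H_n$ is constant, so $H_n\le C/\sqrt n$, either by regularity or by Lemma \ref{l9}. Given a large $\xi$, choose $i$ with $|\xi_i|\ge|\xi|/\sqrt d$, let $u$ be the $i$-th coordinate vector, and take $n=\lceil c_0^2\xi_i^2\rceil$. For $v=c_0u/\sqrt n$ we have $|\xi\cdot v|\in[1/2,1]$. Then \eqref{shift} gives $|\hat\nu(\xi)|\le C/|\xi|$, as required.

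(b) Take $u=1$ and $\theta_n=\theta_0+1/\sqrt n$. Let $\nu$ and $\nu_n$ be the laws of $\int_0^he^{-\theta(h-s)}dZ_s$ for $\theta=\theta_0$ and $\theta=\theta_n$, respectively. Then
$$
H_n(z)=\dH(\nu_n,\nu^{\delta_nz}),\qquad\delta_n=e^{-\theta_0h}-e^{-\theta_nh}\ge c/\sqrt n .
$$
Choose $r>0$ such that $|\hat\nu(\xi)|\ge1/2$ for $|\xi|\le r$. Using \eqref{shift} with $\xi$ parallel to $v$ and $|\xi|=\min(r,1/|v|)$, we get $\dH(\nu,\nu^v)\ge c\min(|v|,1)$. By the triangle inequality,
$$
H_n(z)+H_n(z')\ge c\min\big(|z-z'|/\sqrt n,1\big).
$$
Under $\P_x^{\theta_0}$ the variables $\eta_j=X_{hj}-e^{-\theta_0h}X_{h(j-1)}$ are i.i.d.\ with the law $\nu$, and
$$
|\eta_{j+1}-\eta_j|\le|X_{h(j+1)}-X_{hj}|+|X_{hj}-X_{h(j-1)}| .
$$
Therefore
$$
\frac1n\sum_{j=1}^{n-2}\min\big(|\eta_{j+1}-\eta_j|^2,n\big)\le C\sum_{j=0}^{n-1}H_n^2(X_{hj}).
$$
If $\E|\eta_2-\eta_1|^2$ were infinite, the left hand side would tend to infinity a.s., by truncation and the law of large numbers. This contradicts Lemma \ref{l9}, so $\nu$ has a finite second moment.

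An infinitely divisible law has a finite second moment if and only if its L\'evy measure has one outside the unit ball \cite[Theorem 25.3]{Sato}. The L\'evy measure of $\nu$ is $A\mapsto\int_0^h\mu(e^{\theta_0s}A)\,ds$. Hence $\int_{|u|>1}|u|^2\mu(du)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
The sufficiency follows from Theorem \ref{t2} in part (a), and from Corollary \ref{c1} with $r=1$ in part (b).

For the necessity in (a), Theorem \ref{t4}(a) with $\lambda=0$ gives $\kappa h\ge1$ for every $h>0$. For the necessity in (b), note that the drifts $\theta-z$ and $-\theta z$ satisfy \textbf{A} and \eqref{diss}. Theorem \ref{t4}(a) with $\lambda=1$ gives $C\kappa h\ge1$ for every $h\le\log2$, where $C$ is the constant in \eqref{doub}. So $\kappa=\infty$. The moment condition follows from Theorem \ref{t4}(b).
\end{proof}

\end{document}
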